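\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb{CP}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Km}{Km}

\begin{document}

\title[Infinitely Many Structures of General Type]
{Simply Connected Manifolds with Infinitely Many Complex Structures of General Type and Unbounded Volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In dimension at most three the canonical volume of a smooth projective variety is bounded by its Betti numbers. We show that in higher dimensions not even the diffeomorphism type bounds it. For each $n\geq 9$ we construct a closed simply connected $2n$-manifold carrying projective structures of general type whose volumes, and all of whose higher plurigenera, tend to infinity. Thus the varieties of general type on a fixed manifold need not be birationally bounded. The examples come from a join construction with a parameter that the cohomology ring does not detect. We also show that the bound by Betti numbers fails in every dimension $n\geq 4$.
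\end{abstract}

\maketitle

\section{Introduction}

How far the topology of a projective manifold controls its algebraic invariants is a question going back to Hirzebruch's problem list of 1954 (see \cite{Kot12} for the history). Kotschick \cite{Kot08} asked which Chern numbers are determined up to finite ambiguity by the underlying smooth manifold, and Schreieder and Tasin \cite{ST16} showed that $c_1^n$ is not among them when $n\geq 4$. Their examples are uniruled. For a variety $X$ of general type the birational counterpart of $c_1^n$ is the \emph{volume}
$$\vol(X)=\limsup_{m\to\infty}\frac{n!\,P_m(X)}{m^n},\qquad P_m(X)=\dim H^0(X,mK_X),$$
which is positive exactly when $X$ is of general type. By \cite{HM06,Tak06,Tsu06}, varieties of general type of given dimension and bounded volume are birationally bounded. This leads to the following problem. \emph{Is the volume bounded by the underlying smooth manifold? Equivalently, are the varieties of general type on a fixed manifold birationally bounded?}

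For curves and surfaces the answer is yes, and is classical. For threefolds Cascini and Tasin \cite{CT18} bounded the volume in terms of the Betti numbers alone. Their bound was used in \cite{MST20} to prove the conjecture of Cascini and Lazi\'c that topology bounds the number of minimal models of a threefold of general type; see \cite{ST19} for a related finiteness theorem for spin threefolds. To our knowledge the problem has been open in every dimension greater than three. In this paper we answer it in the negative.

\begin{theorem}\label{main}
For each $n\geq 9$ there are simply connected smooth projective $n$-folds $X_k$ of general type, indexed by the odd positive integers $k$, which fall into finitely many diffeomorphism types and satisfy
$$\vol(X_k)=k\vol(X_1),\qquad P_m(X_k)\geq \frac{k-1}{2}\quad\text{for all } m\geq 2.$$
\end{theorem}

The restriction $m\geq 2$ is necessary, since $P_1\leq b_n$. For moduli theory the theorem has the following consequence.

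\begin{corollary}\label{moduli}
For each $n\geq 9$ there is a closed simply connected smooth $2n$-manifold with infinitely many deformation classes of projective structures of general type. The volume and each plurigenus $P_m$, $m\geq 2$, are unbounded on these structures, and they are not birationally bounded.
\end{corollary}

If only rational cohomology is prescribed, a simpler form of the construction works in all dimensions not covered by \cite{CT18}.

\begin{theorem}\label{hodge}
For each $n\geq 4$ there is a sequence of simply connected smooth projective $n$-folds of general type with the same Hodge numbers and with volumes tending to infinity. Hence the volume of a smooth projective $n$-fold is bounded in terms of its Betti numbers if and only if $n\leq 3$.
\end{theorem}

The plan of the proof is taken from the work of Boyer and T{\o}nnesen-Friedman \cite{BT14} on toric contact manifolds. Their join $M_{l_1,l_2,\mathbf w}$ is a quotient of a product of spheres by a diagonal circle action. The parameter $l_2$ appears in the first Chern class but not in the cohomology ring. Arguing as in Wang and Ziller \cite{WZ90}, they deduce from formality and Sullivan's finiteness theorem that infinitely many of these structures live on one manifold. We replace the circle by the cyclic group $\Z_{2k}$, and the spheres by a curve of genus $k+1$ and a cyclic cover of a fixed variety $N$. The genus appears in the canonical class. It drops out of the cohomology ring provided that $N$ has no cohomology with coefficients in certain rank one local systems, in any characteristic. An elliptic curve has this property, and the main work is to find a smooth variety of general type that shares it.

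Our $N$ is built from abelian covers of products of elliptic curves. Such covers were used by Ein and Lazarsfeld \cite{EL97} to produce varieties of general type with $\chi(\mathcal O)=0$, and the $\Z_3\times\Z_3$-cover below is of the same kind as the singular rational cohomology tori of Debarre, Jiang and Lahoz \cite{DJL17}. What we need in addition is a resolution that creates no twisted cohomology. To control torsion we play the primes $2$ and $3$ against each other. This device is familiar from Dolgachev surfaces. As far as we recall, it and the varieties of \cite{DJL17} also figure in recent work of Corr\^ea--Koll\'ar and Schreieder--Yang on homology fibre bundles, from which no result is used here.

\section{Two Abelian Covers of $E^4$}\label{covers}

Fix an elliptic curve $E$, with Weierstrass function $\wp:E\to\CP^1$ and an isomorphism of Lie groups $(\alpha,\alpha'):E\to(\R/\Z)^2$. Define $\theta:E^d\to\R/\Z$ by $\theta(x)=\sum_i\alpha(x_i)$. We also write $\theta$ for its pull-back to any space over $E^d$. Given a field $F$ and $\lambda\in F^*$, let $F_\lambda$ be the pull-back by $\theta$ of the rank one local system on $\R/\Z$ with monodromy $\lambda$. On $E^d$ it is the external product of the systems $F_\lambda$ on the factors, and
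\begin{equation}\label{ell}
H^*(E,F_\lambda)=0\qquad\text{for }\lambda\neq 1.
\end{equation}
This section proves the following result.

\begin{proposition}\label{block}
For $\ell=2,3$ there are a smooth projective fourfold $N^{(\ell)}$, a generically finite surjective morphism $a:N^{(\ell)}\to E^4$, and a holomorphic involution $\iota$ of $N^{(\ell)}$ covering $-1$, such that
\begin{enumerate}
\item the fixed set of $\iota$ is finite and is the whole preimage of the $2$-torsion points of $E^4$;
\item $N^{(\ell)}$ is of general type;
\item $a$ induces an isomorphism of fundamental groups;
\item $H^*(N^{(\ell)},F_\lambda)=0$ whenever $F$ is algebraically closed of characteristic different from $\ell$, and $\lambda\neq 1$.
\end{enumerate}
\end{proposition}

\subsection{The Groups}
Let $G=\Z_2\times\Z_4$ if $\ell=2$, and $G=\Z_3\times\Z_3$ if $\ell=3$. In both cases put
$$v_1=(1,0),\qquad v_2=(0,1),\qquad v_3=(-1,-1),\qquad v_4=(1,2).$$

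\begin{lemma}\label{group}
Let $F$ be algebraically closed of characteristic different from $\ell$.
\begin{enumerate}
\item We have $v_1+v_2+v_3=0$, and any two of $v_1,v_2,v_3$ generate $G$.
\item We have $\langle v_i\rangle\cap\langle v_4\rangle=0$ for $i\leq 3$.
\item If $\chi:G\to F^*$ is a character with $\chi(v_4)\neq 1$, then exactly one of $\chi(v_1),\chi(v_2),\chi(v_3)$ equals $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is clear. For $\ell=3$ the $v_i$ span the four lines of the plane $\Z_3^2$, and the kernel of a nontrivial character is one of these lines. This gives (2) and (3).

For $\ell=2$ the element $v_4$ has order two, while the elements of order two in the other three subgroups are $(1,0)$ and $(0,2)$. This gives (2). If $\chi(v_4)=\chi(v_1)\chi(v_2)^2=-1$, then $(\chi(v_1),\chi(v_2),\chi(v_3))$ is $(-1,1,-1)$, $(-1,-1,1)$, or $(1,\zeta,\zeta^{-1})$ with $\zeta^2=-1$. This gives (3).
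\end{proof}

\subsection{The Smooth Model}
Choose twelve distinct points $t_j\in\C$ that are not branch values of $\wp$, and let $B\subset E$ be their preimage. Let $\Gamma\to E$ be the pull-back by $\wp$ of the cyclic cover $y^{12}=\prod_j(t-t_j)$ of $\CP^1$. It is totally ramified over $B$ and unramified elsewhere, and its monodromy $\phi:\pi_1(E\setminus B)\to\Z_{12}$ takes the value $1$ on a small positive loop about any point of $B$. Acting by $-1$ on $E$ and trivially on the other factor of the fibre product, we get an involution $\iota$ of $\Gamma$. It commutes with $\Z_{12}$ and fixes every point over a $2$-torsion point of $E$.

Let $G'$ be the kernel of the map $\Z_{12}^4\to G$ sending $(n_i)$ to $\sum n_iv_i$, and put $Y=\Gamma^4/G'$. This is a normal $G$-cover of $E^4$ with monodromy $(\gamma_i)\mapsto\sum\phi(\gamma_i)v_i$. It is branched along the divisors $D_i=\{x_i\in B\}$, with local monodromy $v_i$ along $D_i$.

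Let $\beta:Q\to E^3$ be the blow-up of the finite set $B^3$, and let $D_i'\subset Q\times E$ be the strict transform of $D_i$. Let
$$f:Y'\longrightarrow Q\times E$$
be the normalization in the function field of $Y$. The local monodromy about an exceptional divisor is $v_1+v_2+v_3=0$. So $f$ is branched only along the normal crossing divisor $\sum D_i'$. Over a point that lies on $D_i'$ exactly for $i\in I$, the variety $Y'$ is locally the quotient of a polydisc by the kernel of $\bigoplus_{i\in I}\langle v_i\rangle\to G$. By Lemma \ref{group}(2), $Y'$ is therefore smooth outside the preimage of
$$\Delta=\bigcup_{i<j\leq 3}D_i'\cap D_j'.$$

We use functorial resolution \cite[Theorems 3.36 and 3.45]{Kol07}. It is projective, is an isomorphism over the smooth locus, and commutes with smooth morphisms of complex spaces. In particular it is local, it commutes with taking the product with a manifold, and holomorphic group actions lift to it. Define $N^{(\ell)}\to Y'$ to be this resolution, and let $a$ be the composite map to $E^4$.

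Since $B=-B$, the diagonal involution of $\Gamma^4$ induces involutions of $Y$, $Y'$ and $N^{(\ell)}$. The $2$-torsion points of $E^4$ lie off $D=\sum D_i$, and over the complement of $D$ these three varieties coincide. This proves part (1) of Proposition \ref{block}.

The pull-back of a nonzero holomorphic $4$-form on $E^4$ vanishes on every prime divisor in $a^{-1}(D)$, because $a$ either contracts such a divisor or is ramified along it. Thus $cK_{N^{(\ell)}}-a^*D$ is effective for some $c>0$. Since $D$ is ample, this proves part (2).

\subsection{The Fundamental Group}
\begin{lemma}\label{product}
Let a finite group $H$ act smoothly on connected manifolds $V_1,\dots,V_r$, with a fixed point on each. Then the projections induce an isomorphism
$$\pi_1\bigl((V_1\times\dots\times V_r)/H\bigr)\cong\prod_i\pi_1(V_i/H).$$
\end{lemma}

\begin{proof}
Use the fixed points as base points. Paths lift along orbit maps \cite[II.6]{Bre72}, so $\prod\pi_1(V_i)$ maps onto the left side and $\pi_1(V_i)$ maps onto $\pi_1(V_i/H)$. The map from the $i$-th coordinate axis $V_i$ to the quotient factors through $V_i/H$. Hence we get a surjection from the right side to the left side, and the projections give a left inverse to it.
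\end{proof}

Each $v_i$ lies in the subgroup generated by the other three, so $G'$ maps onto each factor $\Z_{12}$. Lemma \ref{product} then gives $\pi_1(Y)\cong\pi_1(E^4)$. A resolution of a variety with quotient singularities induces an isomorphism on $\pi_1$ \cite[Theorem 7.8]{Kol93}. Applied to $N^{(\ell)}\to Y$, this proves part (3).

\subsection{Twisted Cohomology}
Let $F$ and $\lambda$ be as in part (4).

\begin{lemma}\label{singular}
We have $H^*(Y',F_\lambda)=0$.
\end{lemma}

\begin{proof}
As $|G|$ is invertible in $F$, we have $f_*F=\bigoplus_\chi\mathcal F_\chi$, summed over the characters of $G$. Here $\mathcal F_\chi$ is the extension by zero of the rank one local system defined by $\chi$ on the complement of those $D_i'$ with $\chi(v_i)\neq 1$. We show that each $\mathcal F_\chi\otimes F_\lambda$ has no cohomology.

Define sheaves $\mathcal G_i$ on $E$ as follows. If $\chi(v_i)=1$, then $\mathcal G_i$ is the constant sheaf $F$. Otherwise it is the extension by zero of the local system on $E\setminus B$ with monodromy $\gamma\mapsto\chi(v_i)^{\phi(\gamma)}$. Then $\mathcal F_\chi=\mathcal F'\boxtimes\mathcal G_4$, where $\mathcal F'$ is a sheaf on $Q$ that agrees with $\mathcal G_1\boxtimes\mathcal G_2\boxtimes\mathcal G_3$ away from the exceptional planes. If $\chi(v_4)=1$, the claim follows from \eqref{ell} and the K\"unneth formula.

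Suppose that $\chi(v_4)\neq 1$. By Lemma \ref{group}(3) we can write $\{1,2,3\}=\{i,j,l\}$ with $\chi(v_l)=1$ and $\chi(v_i),\chi(v_j)\neq 1$. On an exceptional plane, $\mathcal F'$ is the extension by zero of a nontrivial rank one local system on the complement of two lines. This complement is $\C^*\times\C$, so the cohomology of $\mathcal F'$ on the plane vanishes. By proper base change $R\beta_*\mathcal F'$ has zero stalks on $B^3$. The same holds for $\mathcal G_1\boxtimes\mathcal G_2\boxtimes\mathcal G_3$, so
$$R\beta_*\mathcal F'\cong\mathcal G_1\boxtimes\mathcal G_2\boxtimes\mathcal G_3.$$
Since $\mathcal G_l$ is constant, \eqref{ell} and the K\"unneth formula apply again.
\end{proof}

\begin{lemma}\label{exceptional}
Let $\Delta'\subset Y'$ and $\Delta''\subset N^{(\ell)}$ be the preimages of $\Delta$. Then $H^*(\Delta',F_\lambda)=H^*(\Delta'',F_\lambda)=0$.
\end{lemma}

\begin{proof}
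The components of $\Delta$ have the form $\Sigma\times E$, where $\Sigma\subset Q$ is the strict transform of a curve $\{x_i=b_i,\ x_j=b_j\}$ with $b_i,b_j\in B$. They are disjoint, because two such curves in $E^3$ meet only in $B^3$, and with distinct tangents. Fix one component. The remaining coordinate $x_l$ identifies $\Sigma$ with $E$.

Blowing up $\C^2\times E$ along $\{0\}\times B$ and deleting the strict transform of $\C^2\times B$ gives the total space of $L\oplus L$, where $L=\mathcal O_E(-B)$. Hence a neighbourhood of $\Sigma$ in $Q$ is biholomorphic to a bidisc bundle in $L\oplus L$. The divisors $D_i',D_j'$ correspond to the two summands, and $D_l'$ is absent. The cover $f$ extends from the product of this neighbourhood with $E$ to all of $(L\oplus L)\times E$, since the complements of the branch divisor in the two spaces have the same fundamental group.

Over a small disc $U\subset\Sigma$ the extended cover is a product $U\times J$. Here $J\to\C^2\times E$ is the normal $G$-cover with monodromy $v_i,v_j$ about the two axes and $\phi v_4$ on $E\setminus B$. The transition functions take values in the group $\mathcal T$ of $G$-equivariant automorphisms of $J$ that cover an element of $(\C^*)^2$, acting diagonally on $\C^2$ and trivially on $E$. This group is an extension of $(\C^*)^2$ by $G$. The two coordinate circles of $(\C^*)^2$ lift to paths from the identity to $v_i$ and to $v_j$. These generate $G$, so $\mathcal T$ is \emph{connected}.

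By functoriality, the resolution of this bundle is the associated bundle whose fibre is the resolution of $J$. Thus the preimage of $\Sigma\times E$, in either $Y'$ or $N^{(\ell)}$, is a bundle over $\Sigma$ with structure group $\mathcal T$ and a compact fibre $\Theta$. The map from $\Theta$ to the last factor $E$ is $\mathcal T$-invariant. Being connected, $\mathcal T$ acts trivially on $H^*(\Theta,F_\lambda)$. So the Leray spectral sequence has
$$E_2=H^*(\Sigma,F_\lambda)\otimes H^*(\Theta,F_\lambda),$$
which vanishes by \eqref{ell}.
\end{proof}

The two lemmas show that $F_\lambda$ has no compactly supported cohomology on $Y'\setminus\Delta'\cong N^{(\ell)}\setminus\Delta''$. As it has no cohomology on $\Delta''$ either, part (4) follows. This completes the proof of Proposition \ref{block}.

\section{The Cyclic Join Construction}\label{join}

Put $N=N^{(2)}\times N^{(3)}$, with the product map $a:N\to E^8$ and the product involution $\iota$. It inherits properties (1)--(3) of Proposition \ref{block}. No field has both characteristic $2$ and characteristic $3$, so the K\"unneth formula gives
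\begin{equation}\label{acyclic}
H^*(N,F_\lambda)=0\quad\text{for every algebraically closed field $F$ and all }\lambda\neq 1.
\end{equation}

\subsection{The Join}
For $m\geq 1$ let
$$N_m=\{(x,s)\in N\times\R/\Z:\ \theta(x)=ms\}.$$
This is a connected \'etale cyclic cover of $N$, so it is a smooth projective variety of general type. It carries the involution $\iota(x,s)=(\iota x,-s)$.

Choose $e_0\in E$ with $2e_0\neq 0$, and let $C\to E$ be the double cover $y^2=\wp-\wp(e_0)$. It has genus two and is branched exactly over $\pm e_0$. Let $\sigma$ be its covering involution, and let $\iota$ be the lift of $-1$ that preserves the function $y$. These two involutions commute. For odd $k\geq 1$ let
$$C_k=\{(c,u)\in C\times\R/\Z:\ \alpha(c)=ku\},\qquad \iota(c,u)=(\iota c,-u).$$
This is a connected \'etale cover of $C$ of genus $k+1$. We let a generator $g$ of $\Z_{2k}$ act on $N_{2k}$ and on $C_k$ by
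$$g(x,s)=\Bigl(x,s+\frac1{2k}\Bigr),\qquad g(c,u)=\Bigl(\sigma c,u+\frac1k\Bigr).$$
The quotients are $N$ and, because $k$ is odd, $E$. The \emph{cyclic join} $Z_k$ is the intermediate quotient by the diagonal action:
\begin{equation}\label{joindiagram}
N_{2k}\times C_k\ \longrightarrow\ Z_k=(N_{2k}\times C_k)/\Z_{2k}\ \longrightarrow\ N\times E.
\end{equation}
The diagonal action is free, so $Z_k$ is a smooth projective $9$-fold of general type. Since $\iota g\iota=g^{-1}$ on both factors, the diagonal involution descends to $Z_k$.

The map $((x,s),(c,u))\mapsto((x,ks),c)$ induces an $\iota$-equivariant \'etale cover
\begin{equation}\label{tower}
Z_k\longrightarrow Z_1.
\end{equation}
Its covering group is cyclic of order $k$, generated by $u\mapsto u+1/k$, and conjugation by $\iota$ inverts this generator.

Now fix $n\geq 9$, let $S$ be a curve of genus two with its hyperelliptic involution, and put
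$$W_k=Z_k\times S^{n-9}$$
with the diagonal involution. Its fixed set is finite, because the second map in \eqref{joindiagram} is finite and equivariant.

\subsection{The Kummer Quotient}\label{kummer}
Let $W$ be any smooth projective variety of dimension $n\geq 2$ with a holomorphic involution $\iota$ whose fixed set is finite. Let $b:\widehat W\to W$ be the blow-up of the fixed points, with exceptional divisor $R$. The involution of $\widehat W$ has fixed locus $R$. So $\Km(W)=\widehat W/\iota$ is smooth and projective, and the quotient map $q:\widehat W\to\Km(W)$ is a double cover ramified along $R$.

Passing from $W/\iota$ to $\Km(W)$ replaces cones on $\mathbb{RP}^{2n-1}$ by disc bundles over $\CP^{n-1}$. By van Kampen's theorem,
\begin{equation}\label{kmpi}
\pi_1(\Km(W))=\pi_1(W/\iota).
\end{equation}
Moreover $q^*K_{\Km(W)}=b^*K_W+(n-2)R$. Since $(n-2)R$ is effective and exceptional, and volumes multiply by the degree under finite maps, we get
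\begin{equation}\label{kmvol}
H^0(\Km(W),mK)=H^0(W,mK)^\iota,\qquad \vol(\Km(W))=\tfrac12\vol(W).
\end{equation}
The varieties of Theorem \ref{main} are
$$X_k=\Km(W_k).$$

\section{The Topology of $X_k$}

In this section ``bounded'' means bounded independently of $k$.

\subsection{The Fundamental Group}
We use Armstrong's theorem \cite{Arm68}: if a group acts properly discontinuously on a simply connected manifold and is generated by elements that have fixed points, then the quotient is simply connected.

\begin{lemma}\label{lifts}
Every lift of $\iota$ to the universal cover of $N$, or of $N^{(\ell)}$, has a fixed point.
\end{lemma}

\begin{proof}
By Proposition \ref{block}(3) the universal cover is the set of pairs $(x,z)$ with $z\in\C^d$ lying over $a(x)\in E^d$, where $d=8$ or $4$. A lift of $\iota$ has the form $(x,z)\mapsto(\iota x,w-z)$ with $w$ a period. Choose $x$ over the $2$-torsion point defined by $w/2$. Then $(x,w/2)$ is fixed by Proposition \ref{block}(1).
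\end{proof}

\begin{proposition}\label{sc}
The manifold $X_k$ is simply connected.
\end{proposition}

\begin{proof}
The universal cover of $N_{2k}\times C_k$ is $\widetilde N\times\mathbb H$, where $\mathbb H$ is the upper half plane. Let $\Pi$ be the group of all lifts of elements of the dihedral group $\langle g,\iota\rangle$. It acts by product maps, and the quotient is $Z_k/\iota$.

The image $\overline\Pi$ of $\Pi$ in $\operatorname{Aut}(\mathbb H)$ is the orbifold fundamental group of $C_k/\langle g,\iota\rangle=E/{\pm1}=\CP^1$. This orbifold has five cone points, namely the four branch values of $\wp$ and $\wp(e_0)$. So $\overline\Pi$ is generated by corresponding rotations $c_1,\dots,c_5$ with $c_1\cdots c_5=1$, and hence by $c_1,\dots,c_4$. It follows that $\Pi$ is generated by the full preimages of $c_1,\dots,c_4$.

Each of these four rotations covers $-1$ on $E$, since $C_k\to E$ is unramified over the $2$-torsion points. An element of $\Pi$ above it therefore lifts an element of the coset $\iota\langle g\rangle$, and acts on $\widetilde N$ as a lift of $\iota$. By Lemma \ref{lifts} it has a fixed point in $\widetilde N\times\mathbb H$. Thus $Z_k/\iota$ is simply connected, and $\iota$ has a fixed point on $Z_k$. Since $S/\iota=\CP^1$, Lemma \ref{product} and \eqref{kmpi} finish the proof.
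\end{proof}

\subsection{The Cohomology Ring}
Let $\Z^-$ denote the sign local system of the double cover $N_{2k}\to N_k$, $(x,s)\mapsto(x,2s)$.

\begin{lemma}\label{sign}
For odd $k$ the group $H^*(N_k,\Z^-)$ is finite and independent of $k$.
\end{lemma}

\begin{proof}
The direct image of $\Z^-$ on $N$ is the pull-back by $\theta$ of the local system with stalk $\Z[t]/(t^k+1)$ and monodromy $t$. Write $t^k+1=(t+1)h_k(t)$, so that $h_k$ is monic and $h_k(1)=1$. Multiplication by $t+1$ gives an exact sequence
$$0\to\Z[t]/(h_k)\to\Z[t]/(t^k+1)\to\Z[t]/(t+1)\to0.$$
Over any algebraically closed field $F$, the system $F[t]/(h_k)$ is an iterated extension of systems $F_\lambda$ with $h_k(\lambda)=0$. No such $\lambda$ equals $1$, so this system has no cohomology by \eqref{acyclic}. The cellular cochains of $N$ with coefficients in $\Z[t]/(h_k)$ thus form a finite complex of finitely generated free abelian groups that is exact over every field. So it is exact, and
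$$H^*(N_k,\Z^-)\cong H^*(N,\Z[t]/(t+1)).$$
The right side is finite by \eqref{acyclic} with $F=\C$ and $\lambda=-1$.
\end{proof}

Let $T^2=(\R/\Z)^2$ with the involution $-1$, and let $W_0=N\times T^2\times S^{n-9}$ with the diagonal involution. The next result is our analogue of the absence of $l_2$ from the cohomology ring in \cite{BT14}.

\begin{theorem}\label{ring}
There are equivariant smooth maps $\Psi_k:W_k\to W_0$ such that the kernel and cokernel of
$$\Psi_k^*:H^*(W_0,\Z)\longrightarrow H^*(W_k,\Z)$$
are finite groups of bounded order, and such that the rational Pontrjagin classes satisfy $p(W_k)=\Psi_k^*p(W_0)$.
\end{theorem}

\begin{proof}
The cohomology of $S$ is torsion free, so it is enough to treat $n=9$. Let
$$E_k=\{(e,u)\in E\times\R/\Z:\ \alpha(e)=ku\},\qquad Z_k^0=(N_k\times E_k)/\Z_k,$$
where the generator adds $1/k$ to both $s$ and $u$. The functions $u$ and $\alpha'(e)$ identify $E_k$ with $T^2$. Therefore
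$$[(x,s),(e,u)]\longmapsto\bigl(x,\ u-s,\ \alpha'(e)\bigr)$$
is a diffeomorphism $Z_k^0\to N\times T^2$, and it respects the involutions. The double covers $N_{2k}\to N_k$ and $C_k\to E_k$ induce an equivariant map $\psi:Z_k\to Z_k^0$. We let $\Psi_k$ be the composite.

The projection $Z_k^0\to E$ is a fibre bundle with fibre $N_k$. The map $\psi$ is the quotient by $\sigma$. It is a double cover branched along the fibres over $\pm e_0$, and over each point of $E^\circ=E\setminus\{\pm e_0\}$ it is the cover $N_{2k}\to N_k$. So there is an exact sequence of sheaves
$$0\to\Z\to\psi_*\Z\to\mathcal S\to0$$
on $Z_k^0$, in which $\mathcal S$ vanishes on the two branch fibres and restricts to $\Z^-$ on all the others. The Leray spectral sequence for $H^*(Z_k^0,\mathcal S)$ has
$$E_2^{ij}=H^i_c(E^\circ,\mathcal H^j),$$
where $\mathcal H^j$ is a local system with stalk $H^j(N_k,\Z^-)$. These groups are computed from one fixed triangulation of the pair $(E,\{\pm e_0\})$, so they have bounded order by Lemma \ref{sign}. The long exact sequence gives the first assertion.

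The second can be checked after pulling back to the finite \'etale cover $N_{2k}\times C_k$. There both classes are the pull-back of $p(N)$.
\end{proof}

\begin{corollary}\label{finitering}
The pairs consisting of the graded ring $H^*(X_k,\Z)$ and the total rational Pontrjagin class $p(X_k)$ fall into finitely many isomorphism classes.
\end{corollary}

\begin{proof}
For a space $V$, write $\Lambda(V)$ for $H^*(V,\Z)$ modulo torsion. By Theorem \ref{ring} the torsion of $H^*(W_k,\Z)$ has bounded order. Also $\Psi_k^*$ identifies $H^*(W_k,\Q)$, with its involution and Pontrjagin class, with $H^*(W_0,\Q)$. Under this identification $\Lambda(W_k)$ contains $\Lambda(W_0)$ with bounded index, which leaves finitely many possibilities for it. The number of fixed points on $W_k$ is bounded as well, since $\Psi_k$ is equivariant and at most two-to-one.

The blow-up $\widehat W_k$ is the connected sum of $W_k$ with one copy of $\overline{\CP}{}^n$ for each fixed point, and $\iota$ preserves the class of each exceptional divisor. Put $r=[R]$. It follows that the data
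$$\bigl(\Lambda(\widehat W_k),\ \iota^*,\ r,\ p(\widehat W_k)\bigr)$$
fall into finitely many isomorphism classes, and that the torsion of $H^*(\widehat W_k,\Z)$ has bounded order.

The double cover $q:\widehat W_k\to X_k$ has a transfer $\tau$ in integral cohomology with $\tau q^*=2$ and $q^*\tau=1+\iota^*$ \cite[Chapter III]{Bre72}. So $q^*$ embeds the ring $\Lambda(X_k)$, and
$$2\Lambda(\widehat W_k)^\iota\ \subset\ q^*\Lambda(X_k)\ \subset\ \Lambda(\widehat W_k)^\iota.$$
The exact sequence $0\to T\widehat W_k\to q^*TX_k\to\mathcal O_R(2R)\to0$ gives
$$q^*p(X_k)=p(\widehat W_k)\,(1+4r^2)(1+r^2)^{-1}.$$
Hence there are finitely many possibilities for $(\Lambda(X_k),p(X_k))$.

It remains to bound the torsion of $H^*(X_k,\Z)$. The Smith inequalities \cite[III.4]{Bre72} give
$$\dim H_i(X_k,q(R);\mathbb F_2)\leq\sum_j\dim H_j(\widehat W_k;\mathbb F_2),$$
and $q(R)$ is a bounded number of copies of $\CP^{n-1}$. So the mod $2$ Betti numbers of $X_k$ are bounded. The kernel of $q^*$ is killed by $2$, so it has bounded order. The image under $q^*$ of the torsion subgroup has bounded order too, and the bound follows.

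Finally, choose homogeneous generators of $H^*(X_k,\Z)$ consisting of torsion elements and lifts of a basis of $\Lambda(X_k)$. Once the ring $\Lambda(X_k)$ with this basis and the finite torsion subgroup are given, each product of two generators has only finitely many possible values.
\end{proof}

\subsection{The Diffeomorphism Type}
We need the following theorem of Sullivan \cite[Theorems 12.5 and 13.1]{Sul77}; see also \cite{KT91}. \emph{In each dimension at least five, there are only finitely many diffeomorphism types of closed, simply connected, formal smooth manifolds with given integral cohomology ring and given rational Pontrjagin classes.}

\begin{theorem}\label{finitediff}
The manifolds $X_k$ fall into finitely many diffeomorphism types.
\end{theorem}

\begin{proof}
They are simply connected by Proposition \ref{sc}, and formal because they are compact K\"ahler \cite{DGMS75}. Apply Sullivan's theorem to each of the finitely many classes in Corollary \ref{finitering}.
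\end{proof}

\section{The Volume and the Plurigenera}

\begin{proof}[Proof of Theorem \ref{main}]
The topological assertions are Proposition \ref{sc} and Theorem \ref{finitediff}. By \eqref{tower}, $W_k$ is an \'etale cover of degree $k$ of $W_1$, which is of general type. So \eqref{kmvol} gives
$$\vol(X_k)=\frac k2\vol(W_1)=k\vol(X_1)>0.$$

Let $m\geq 2$. By a theorem of Koll\'ar \cite[Theorem 11.2.23]{Laz04}, $P_m$ is multiplicative in \'etale covers of smooth projective varieties of general type. Thus $H^0(W_k,mK)$ has dimension $kP_m(W_1)$. Decompose it under the covering group. The invariant part has dimension $P_m(W_1)$. The involution sends the eigenspace of a character to that of its inverse, and since $k$ is odd it exchanges the remaining eigenspaces in pairs. By \eqref{kmvol},
$$P_m(X_k)\geq\frac{k-1}2\,P_m(W_1).$$
Finally $P_m(W_1)\geq 1$, because $W_1$ is generically finite over $E^9\times S^{n-9}$.
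\end{proof}

\begin{proof}[Proof of Corollary \ref{moduli}]
Infinitely many of the $X_k$ are diffeomorphic to one manifold. Plurigenera, and hence volumes, are constant in smooth projective families \cite{Siu98}, so no two of the $X_k$ are joined by such families. A birationally bounded collection is, after stratifying the base and resolving, birational to fibres of finitely many smooth projective families. It therefore has only finitely many volumes.
\end{proof}

\section{Dimension Four and the Hodge Numbers}

For rational cohomology a single fourfold is enough, and the join is not needed.

\begin{proof}[Proof of Theorem \ref{hodge}]
Let $V=N^{(3)}$. For odd $k$, define the cyclic cover $V_k\to V$ and its involution by the formulas used for $N_k$. We claim that the varieties
$$X_k'=\Km(V_k\times S^{n-4})$$
have the required properties. By \eqref{kmvol}, $\vol(X_k')=k\vol(X_1')>0$.

The lifts to the universal cover of the involution of $V_k$ form a coset of $\pi_1(V_k)$, so they generate a group with quotient $V_k/\iota$. They all have fixed points by Lemma \ref{lifts}. Hence $V_k/\iota$ is simply connected, and so is $X_k'$ by Lemma \ref{product} and \eqref{kmpi}.

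By Proposition \ref{block}(4),
$$H^*(V_k,\C)=\bigoplus_{\lambda^k=1}H^*(V,\C_\lambda)=H^*(V,\C).$$
So pull-back is an $\iota$-equivariant isomorphism of Hodge structures. Over a fixed point $x\in V$ we have $2\theta(x)=0$, and the equations $ks=\theta(x)$, $2s=0$ have exactly one solution. So the number of fixed points does not depend on $k$. The cohomology of $X_k'$ is the invariant cohomology of $V_k\times S^{n-4}$ together with one class of type $(j,j)$ for each fixed point and each $0<j<n$. Hence its Hodge numbers do not depend on $k$.

The bound for $n\leq 2$ is classical, and for $n=3$ it is the theorem of Cascini and Tasin \cite{CT18}.
\end{proof}

\section{Limits of the Procedure}

We leave two questions open. The first is whether the diffeomorphism type bounds the volume when $4\leq n\leq 8$. Proposition \ref{block} gives no control of $\ell$-torsion, which is why we multiply two fourfolds, and the curve in the join adds the ninth dimension.

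The second is whether the diffeomorphism type bounds $K_X^n$ for smooth varieties with nef or ample canonical bundle in all dimensions. Our examples are not minimal: the canonical class has degree $2-n$ on a line in an exceptional divisor of the Kummer quotient. An example with ample canonical bundles would give negative K\"ahler--Einstein metrics of fixed Einstein constant and unbounded volume on one manifold, a counterpart to the positive Einstein metrics of \cite{WZ90}.

\end{document}
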